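\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{An FKG inequality for $n$ functions and its $q$-analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a correlation inequality for any number of increasing
functions on a finite distributive lattice. It holds for every
log-supermodular measure, it is an equality for independent functions,
and it remains true coefficientwise. It contains Bj\"orner's
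$q$-analogue of the FKG inequality and Gladkov's strong FKG inequality.
It also gives a sharp bound on the negative correlation caused by
conditioning on an increasing event. Finally, it shows that the
inequalities conjectured by Sahi hold up to a lower order term when the
functions are close in mean to their maxima.
\end{abstract}
\maketitle

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\cP(n)$ stands for the lattice of
subsets of $[n]$. Throughout, $L$ is a finite distributive lattice. For
$X,Y\subseteq L$ we put $X\vee Y=\{x\vee y:x\in X,y\in Y\}$, and we
define $X\wedge Y$ in the same way. An \emph{up-set} is a subset of $L$
whose indicator function is increasing. A function
$\mu:L\to[0,\infty)$ is \emph{log-supermodular} if
$\mu(x)\mu(y)\leq\mu(x\vee y)\mu(x\wedge y)$ for all $x,y\in L$. When
$\mu$ has total mass $1$, we use $\E$ and $\Cov$ for expectation and
covariance with respect to $\mu$.

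A function $r$ from $L$ to the non-negative integers is \emph{modular}
if $r(x)+r(y)=r(x\vee y)+r(x\wedge y)$ for all $x,y\in L$. The main
example is the rank function. We fix a modular function $r$ and set
\[
P_\mu(f)=\sum_{x\in L}f(x)\mu(x)q^{r(x)}\in\mathbb{R}[q].
\]
In this notation a subset of $L$ stands for its indicator function, and
we omit $\mu$ when it is identically $1$. The relation $P\ll R$ means
that $R-P$ has no negative coefficient. Bj\"orner~\cite{Bjorner} proved
the following theorem, with $r$ the rank function. At $q=1$ it is the
inequality of Fortuin, Kasteleyn and Ginibre~\cite{FKG}.

\begin{theorem}\label{qFKG}
If $\mu$ is log-supermodular and $f,g:L\to[0,\infty)$ are increasing,
then $P_\mu(f)P_\mu(g)\ll P_\mu(1)P_\mu(fg)$.
\end{theorem}

Christofides~\cite{Christofides} obtained a similar refinement of the
four functions theorem of Ahlswede and Daykin~\cite{AD}. Multivariate
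and Schur positive versions can be found in~\cite{CP,CCPS}.

These results concern the correlation of two functions, and a basic
question is what holds for three or more. The $2n$ functions theorem of
Rinott and Saks~\cite{RS} and of Aharoni and Keich~\cite{AK} gives one
answer. Richards~\cite{Richards} proposed a different kind of
extension, namely a sequence of inequalities between the joint moments
of $n$ increasing functions, in which the case $n=2$ is the FKG
inequality and each member contains the previous one. Sahi~\cite{Sahi}
found a candidate for such a sequence. Let
\[
E_n(f_1,\dots,f_n)=\sum_{\sigma\in S_n}(-1)^{c(\sigma)-1}
\prod_{C}\E\Big(\prod_{i\in C}f_i\Big),
\]
where $C$ runs over the $c(\sigma)$ cycles of the permutation $\sigma$.

\begin{conjecture}\label{Sahi}
If $\mu$ is a log-supermodular probability measure and
$f_1,\dots,f_n:L\to[0,\infty)$ are increasing, then
$E_n(f_1,\dots,f_n)\geq0$.
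\end{conjecture}

Sahi proved this on $\cP(2)$, and for a special class of functions
under product measures. Lieb and Sahi~\cite{LS} proved it for Lebesgue
measure on the unit square, and for boxes in any dimension. As far as
we know, it is open even for $n=3$. An inequality which does hold for
every log-supermodular measure, but only for events in a special
position, was found by Gladkov~\cite{Gladkov}.

\begin{theorem}\label{Gladkov}
Let $\mu$ be log-supermodular and let $n\geq2$. Suppose that $L$ is
partitioned into sets $A,B,C_1,\dots,C_n$ so that every $A\cup C_i$ is
an up-set. Then $\sum_{i<j}\mu(C_i)\mu(C_j)\leq\mu(A)\mu(B)$.
\end{theorem}

Our main result is a sequence of inequalities of the kind described
above, with no restriction on the lattice, the measure or the relative
position of the functions. It differs from Sahi's sequence, and in
particular it is not multilinear.

\begin{theorem}\label{main}
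Let $\mu$ be a log-supermodular function on a finite distributive
lattice $L$ and let $f_1,\dots,f_n:L\to[0,1]$ be increasing. Put
$F=f_1\cdots f_n$ and $F_i=\prod_{j\neq i}f_j$. Then
\[
\sum_{i=1}^n P_\mu(f_1\cdots f_i)\,P_\mu(F_i-F)\ll
P_\mu(F)\,P_\mu(1-F).
\]
\end{theorem}

For $n=2$, cancelling common terms and rescaling the functions gives
Theorem~\ref{qFKG}. Setting one function equal to $1$ gives the
inequality for the other $n-1$. If $q=1$ and the $f_i$ are independent
with means $a_i$, then the $i$th summand is
$a_1\cdots a_{i-1}(1-a_i)\E F$, so the sum telescopes and we have
equality. To recover Theorem~\ref{Gladkov}, let $f_i$ be the indicator
function of $A\cup\bigcup_{j\neq i}C_j$. Then $F$, $F_i-F$ and
$f_1\cdots f_i$ are the indicator functions of $A$, $C_i$ and
$A\cup\bigcup_{j>i}C_j$, and we get the stronger statement
\[
\sum_{i<j}P_\mu(C_i)P_\mu(C_j)\ll P_\mu(A)P_\mu(B).
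\]

Taking $(f_1,f_2,f_3)=(h,f,g)$ and $q=1$, and rescaling $f$ and $g$, we
obtain the following inequality for three functions.

\begin{corollary}\label{three}
Let $\mu$ be a log-supermodular probability measure. If
$f,g:L\to[0,\infty)$ and $h:L\to[0,1]$ are increasing, then
\begin{equation}\label{eq:three}
\E(fh)\,\E(gh)-\E(h)\,\E(fgh)\leq\Cov(fg,h).
\end{equation}
\end{corollary}

Conditioning on an up-set $C$ can make two increasing functions
negatively correlated. Corollary~\ref{three} bounds this effect, since
for $h=1_C$ and $\mu(C)>0$ it reads
\[
\Cov(f,g\mid C)\geq-\frac{\Cov(fg,1_C)}{\mu(C)^2}.
\]
Equality holds when $f$ and $g$ are the indicator functions of two
independent up-sets and $C$ is their union.

We do not prove Conjecture~\ref{Sahi}. The next corollary says how
close Theorem~\ref{main} comes to it. Put
\[
\Delta=\E F-\prod_{i=1}^n\E f_i\qquad\text{and}\qquad
\varepsilon_i=\Cov(f_i,F_i).
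\]
These numbers are non-negative by the FKG inequality. For $n=3$ the
conjecture is exactly the statement
$\Delta\leq\varepsilon_1+\varepsilon_2+\varepsilon_3$.

\begin{corollary}\label{approx}
Let $\mu$ be a log-supermodular probability measure, let $n\geq2$ and
let $f_1,\dots,f_n:L\to[0,1]$ be increasing, with $\E F>0$. Then
\begin{itemize}
\item[(i)] $\Delta\leq(\varepsilon_1+\dots+\varepsilon_n)/\E F$;
\item[(ii)] if $n=3$, then
$\Delta\leq\varepsilon_1+\varepsilon_2+\varepsilon_3/\E f_3$;
\item[(iii)] $E_n(f_1,\dots,f_n)\geq-K_n(1-\E F)\Delta$, where $K_n$
depends only on $n$.
\end{itemize}
\end{corollary}

The FKG inequality gives $|E_n|\leq n!\,\Delta$. So (iii) says that,
for every $n$, Conjecture~\ref{Sahi} holds up to an error of smaller
order than this bound as $\E F\to1$, uniformly in $L$ and $\mu$. Part
(i) has the following consequence. Given up-sets of positive measure,
if each is independent of the intersection of the others, then they are
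mutually independent. Kahn~\cite{Kahn} proved a qualitative statement
of this kind for three events.

Our method also applies to sets which are not monotone. The case $k=1$
of the next theorem is the $q$-analogue of Daykin's inequality
$|X||Y|\leq|X\vee Y||X\wedge Y|$ from~\cite{Daykin}, that is, the
unweighted case of the theorem of Christofides.

\begin{theorem}\label{skew}
Let $X_1,\dots,X_k,Y_1,\dots,Y_k\subseteq L$. Suppose that
$x\nleqslant x'$ whenever $x\in X_i$, $x'\in X_j$ and $i<j$. Then
\[
\sum_{j=1}^kP(X_j)P(Y_j)\ll
P\Big(\bigcup_{i\leq j}(X_j\vee Y_i)\Big)\,
P\Big(\bigcup_{i\leq j}(X_i\wedge Y_j)\Big).
\]
\end{theorem}

Theorems~\ref{main} and~\ref{skew} are proved in Section~2, and
Corollary~\ref{approx} in Section~3. The proof rests on a linear
independence argument instead of the customary induction on the
dimension. In Section~4 we show that the statement on which that
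induction relies is false, both for~\eqref{eq:three} and for
Conjecture~\ref{Sahi}. The appendix contains a symmetric version of a
standard representation of log-supermodular measures.

\section{Proof of Theorems~\ref{main} and~\ref{skew}}

We will derive Theorem~\ref{main} from a more general inequality for
up-sets.

\begin{theorem}\label{upsets}
Let $\mu$ be a log-supermodular function on $L$. Let $A_1,\dots,A_k$
and $B_1\subseteq\dots\subseteq B_k$ be up-sets of $L$. Then
\[
\sum_{j=1}^kP_\mu\Big(A_j\setminus\bigcup_{i<j}A_i\Big)P_\mu(B_j)\ll
P_\mu\Big(\bigcup_{j=1}^k(A_j\cap B_j)\Big)P_\mu(1).
\]
\end{theorem}

\begin{proof}[Theorem~\ref{upsets} implies Theorem~\ref{main}]
The coefficients on both sides depend continuously on the $f_i$.
Replacing $f_i$ by $\lfloor df_i\rfloor/d$ and letting $d\to\infty$, we
may therefore assume that every $df_i$ takes integer values, for some
positive integer $d$. On the distributive lattice $L'=L\times[d]^n$,
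the function $\mu'(x,t)=\mu(x)/d^n$ is log-supermodular and the
function $r'(x,t)=r(x)$ is modular. The sets
\[
U_i=\{(x,t)\in L':t_i>d(1-f_i(x))\}
\]
are up-sets, and for every $I\subseteq[n]$ we have
$P_{\mu'}(\bigcap_{i\in I}U_i)=P_\mu(\prod_{i\in I}f_i)$.

Put $Z=U_1\cap\dots\cap U_n$ and $k=n+1$. Let $A_1=B_1=Z$, and for
$i\in[n]$ let
\[
A_{n+2-i}=\bigcap_{j\neq i}U_j,\qquad
B_{n+2-i}=U_1\cap\dots\cap U_i.
\]
Then $B_1\subseteq\dots\subseteq B_k$ and $A_j\cap B_j=Z$ for every
$j$. Also $A_i\cap A_j=Z$ for $i\neq j$, so
$A_j\setminus\bigcup_{i<j}A_i=A_j\setminus Z$ for $j\geq2$. Hence
Theorem~\ref{upsets}, applied in $L'$, gives
\[
P_\mu(F)^2+\sum_{i=1}^nP_\mu(F_i-F)P_\mu(f_1\cdots f_i)\ll
P_\mu(F)P_\mu(1).
\]
It remains to subtract $P_\mu(F)^2$ from both sides.
\end{proof}

Theorems~\ref{upsets} and~\ref{skew} both follow from a counting
statement about complementary pairs in a Boolean lattice.

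\begin{theorem}\label{cube}
Let $\cX_1,\dots,\cX_k,\cY_1,\dots,\cY_k\subseteq\cP(m)$. Suppose that
for $i<j$ no member of $\cX_i$ is a subset of a member of $\cX_j$. Put
$\cC=\bigcup_{i\leq j}(\cX_j\vee\cY_i)$ and
$\cD=\bigcup_{i\leq j}(\cX_i\wedge\cY_j)$. Then
\[
\sum_{j=1}^k|\{S\in\cX_j:S^c\in\cY_j\}|\leq|\{S\in\cC:S^c\in\cD\}|.
\]
\end{theorem}

The reduction begins by grouping pairs according to their meet and
join, as in~\cite{Bjorner,Christofides}.

\begin{proof}[Theorem~\ref{cube} implies Theorems~\ref{skew}
and~\ref{upsets}]
For $u\leq v$ in $L$, let $K(u,v)$ be the set of those $x$ for which
some $y$ satisfies $x\wedge y=u$ and $x\vee y=v$. Since $L$ is
distributive, this $y$ is unique, and we denote it by $x^c$. Moreover
$K(u,v)$ is a sublattice of $L$ isomorphic to $\cP(m)$ for some
$m\geq0$, with $x\mapsto x^c$ as complementation (see~\cite{Birkhoff}).
As $r$ is modular, for all $X,Y\subseteq L$ we have
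\[
P_\mu(X)P_\mu(Y)=\sum_{u\leq v}q^{r(u)+r(v)}
\sum_{\substack{x\in K(u,v)\\ x\in X,\ x^c\in Y}}\mu(x)\mu(x^c).
\]
So it suffices to compare the contributions of a single pair
$u\leq v$. Fix such a pair and identify $K=K(u,v)$ with $\cP(m)$. For
Theorem~\ref{skew}, the comparison follows by applying
Theorem~\ref{cube} to the families $X_j\cap K$ and $Y_j\cap K$.

For Theorem~\ref{upsets}, put $X_j=A_j\setminus\bigcup_{i<j}A_i$ and
$Z=\bigcup_j(A_j\cap B_j)$, and define $\nu(x)=\mu(x)\mu(x^c)$ on $K$.
We must show that
\begin{equation}\label{eq:nu}
\sum_{j=1}^k\nu(\{x\in K:x\in X_j,\ x^c\in B_j\})\leq\nu(Z\cap K).
\end{equation}
There is nothing to prove if $\nu$ vanishes identically, so we may
rescale $\nu$ to be a probability measure. We have $\nu(x^c)=\nu(x)$.
Since complementation interchanges joins and meets, $\nu$ is
log-supermodular. Inequality~\eqref{eq:nu} is linear in $\nu$. So by
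Lemma~\ref{odd} it is enough to prove it when $\nu$ is the distribution
of $\psi(S)$, where $S$ is uniform on $\cP(m)$ and $\psi:\cP(m)\to K$
is an increasing map which commutes with complementation.

Let $\cX_j=\psi^{-1}(X_j)$ and $\cY_j=\psi^{-1}(B_j)$. Suppose that
$i<j$, $S\in\cX_i$ and $S\subseteq T$. Then $\psi(T)\in A_i$, and so
$T\notin\cX_j$. Thus Theorem~\ref{cube} applies. If $i\leq j$,
$S\in\cX_j$ and $T\in\cY_i$, then
\[
\psi(S\cup T)\in A_j\cap B_i\subseteq A_j\cap B_j\subseteq Z.
\]
Hence $\cC\subseteq\psi^{-1}(Z)$, and we conclude that
\[
\sum_{j=1}^k|\{S:\psi(S)\in X_j,\ \psi(S)^c\in B_j\}|\leq
|\psi^{-1}(Z)|.
\]
Dividing by $2^m$ gives~\eqref{eq:nu}.
\end{proof}

The last ingredient concerns differences of sets. Marica and
Sch\"onheim~\cite{MS} proved that $N$ distinct sets have at least $N$
distinct differences; see~\cite{DL,AH} for refinements. We need to know
that, for a suitable ordering of the sets, the differences taken in one
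direction already suffice. The proof combines M\"obius inversion, as
in~\cite{Lindstrom}, with the triangularity argument familiar from the
skew two families theorem~\cite{Frankl}. Linear independence is also
used for a correlation inequality in the recent proof of Chv\'atal's
conjecture~\cite{CLL}.

\begin{lemma}\label{differences}
Let $S_1,\dots,S_N$ be finite sets such that $S_a\nsubseteq S_b$
whenever $a<b$. Then $|\{S_a\setminus S_b:a\leq b\}|\geq N$.
\end{lemma}

\begin{proof}
For a set $D$, define $v_D\in\mathbb{R}^N$ by putting $v_D(b)=1$ if
$D\cap S_b=\emptyset$ and $v_D(b)=0$ otherwise. We show that the
vectors $v_{S_a\setminus S_b}$ with $a\leq b$ span $\mathbb{R}^N$.

Fix $a$ and let $\cD_a=\{S_a\setminus S_b:b\geq a\}$. Working through
$\cD_a$ in order of increasing size, we can choose real numbers $c_D$,
for $D\in\cD_a$, such that every $E\in\cD_a$ satisfies
\[
\sum_{D\in\cD_a,\ D\subseteq E}c_D=
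\begin{cases}1&\text{if }E=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
Let $w_a=\sum_{D\in\cD_a}c_Dv_D$. Every $D\in\cD_a$ is a subset of
$S_a$, so $v_D(b)=1$ if and only if $D\subseteq S_a\setminus S_b$. For
$b\geq a$ we may take $E=S_a\setminus S_b$ above. This gives $w_a(a)=1$
and $w_a(b)=0$ for $b>a$. Therefore $w_1,\dots,w_N$ are linearly
independent.
\end{proof}

We can now finish the proof of Theorems~\ref{main} and~\ref{skew}.

\begin{proof}[Proof of Theorem~\ref{cube}]
The hypothesis implies that the families $\cX_j$ are pairwise disjoint.
List the members of the families $\{S\in\cX_j:S^c\in\cY_j\}$ in order
of increasing $j$, and for each $j$ in order of non-increasing size.
The resulting list $S_1,\dots,S_N$ satisfies the condition of
Lemma~\ref{differences}. Let $a\leq b$, say $S_a\in\cX_i$ and
$S_b\in\cX_j$, so that $i\leq j$. Then
\[
S_a\setminus S_b=S_a\cap S_b^c\in\cX_i\wedge\cY_j\subseteq\cD
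\quad\text{and}\quad
(S_a\setminus S_b)^c=S_b\cup S_a^c\in\cX_j\vee\cY_i\subseteq\cC.
\]
By the lemma, at least $N$ members of $\cC$ have their complement in
$\cD$.
\end{proof}

\section{Proof of Corollary~\ref{approx}}

Write $z=\E F$, $a_i=\E f_i$ and $p_i=\E(f_1\cdots f_i)$, so that
$p_0=1$ and $p_n=z$. Note that $0<z\leq p_i\leq a_i\leq1$ for
$i\in[n]$.

\begin{proof}[Proof of \textup{(i)}]
We have $\E F_i=(z-\varepsilon_i)/a_i$ and
$1-z=\sum_i(p_{i-1}-p_i)$. So Theorem~\ref{main} at $q=1$ says that
\[
\sum_{i=1}^np_i\Big(\frac{z-\varepsilon_i}{a_i}-z\Big)\leq
z\sum_{i=1}^n(p_{i-1}-p_i).
\]
Let $\delta_i=p_i-a_ip_{i-1}$, which is non-negative by the FKG
inequality. Rearranging, we get
\[
z\sum_{i=1}^n\frac{\delta_i}{a_i}\leq
\sum_{i=1}^n\frac{p_i}{a_i}\,\varepsilon_i\leq
\sum_{i=1}^n\varepsilon_i.
\]
The result follows because
$\Delta=\sum_i\delta_ia_{i+1}\cdots a_n\leq\sum_i\delta_i/a_i$.
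\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write $a_{ij}=\E(f_if_j)$. Corollary~\ref{three} with $h=f_3$ gives
$a_{13}a_{23}\leq a_3z+\varepsilon_3$. The FKG inequality gives
$(a_{13}-a_1a_3)(a_{23}-a_2a_3)\geq0$, that is,
\[
a_{13}a_{23}\geq a_3(a_1a_{23}+a_2a_{13}-a_1a_2a_3)
=a_3(z+\Delta-\varepsilon_1-\varepsilon_2).
\]
Hence $a_3(\Delta-\varepsilon_1-\varepsilon_2)\leq\varepsilon_3$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Put $\pi=a_1\cdots a_n$. By the FKG inequality, each product in the
definition of $E_n$ lies between $\pi$ and $z$. The signs add up to
zero, so $|E_n|\leq n!\,\Delta$. We may therefore assume that
$1-z\leq1/(2n)$. Then $\pi\geq z^n\geq1/2$ and
$\Delta\leq1-z^n\leq n(1-z)$.

For non-empty $C\subseteq[n]$, define $\gamma_C$ by
\[
\E\Big(\prod_{i\in C}f_i\Big)=(1+\gamma_C)\prod_{i\in C}a_i.
\]
The FKG inequality gives
$0\leq\gamma_C\leq\gamma_{[n]}=\Delta/\pi\leq2\Delta\leq1$. Expand
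$E_n/\pi$ as a polynomial in the $\gamma_C$. The constant term is zero.
The coefficient of $\gamma_C$ is $(|C|-1)!\sum_\tau(-1)^{c(\tau)}$,
where $\tau$ runs over the permutations of $[n]\setminus C$. This
equals $(n-1)!$ if $|C|=n$, it equals $-(n-2)!$ if $|C|=n-1$, and it
vanishes otherwise. Since
$\varepsilon_i=\pi(\gamma_{[n]}-\gamma_{[n]\setminus\{i\}})$, we obtain
\[
E_n=(n-2)!\Big(\sum_{i=1}^n\varepsilon_i-\Delta\Big)+O_n(\Delta^2).
\]
By (i), the expression in brackets is at least $-(1-z)\Delta$. As
$\Delta^2\leq n(1-z)\Delta$, the proof is complete.
\end{proof}

\section{A counterexample to a stronger conjecture}

The usual way to prove a correlation inequality for a product measure
is to condition on one coordinate. This writes the joint distribution
of the events as a mixture of two distributions of the same type, one
of which stochastically dominates the other. For the FKG inequality and
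for Theorem~\ref{Gladkov}, this information is enough to complete the
induction. To treat three functions in the same way one would need the
following statement. Call a distribution on $\{0,1\}^3$
\emph{realizable} if it is the image of a product measure on some
$\cP(m)$ under an increasing map.

\begin{conjecture}\label{false}
Let $\lambda_0$ and $\lambda_1$ be realizable, and suppose that
$\lambda_1$ stochastically dominates $\lambda_0$. Then the three
coordinate functions satisfy~\eqref{eq:three} with respect to
$(\lambda_0+\lambda_1)/2$.
\end{conjecture}

This is false, and so is the same statement with $E_3\geq0$ in place
of~\eqref{eq:three}. Let $t>0$ be small and define $s$ by
$1-(1-s)^3=3t^2-2t^3$, so that $s=t^2-\frac23t^3+O(t^4)$. Under
$\lambda_1$, let the three coordinates be independent with mean $t$.
For $\lambda_0$, take independent bits $\xi_1,\xi_2,\xi_3$ with mean
$s$, and let the $i$th coordinate be $\max_{j\neq i}\xi_j$.

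Under $\lambda_0$ the number of ones is never exactly $1$. It is at
least $2$ with probability $3t^2-2t^3$, as it is under $\lambda_1$, and
it equals $3$ with probability $3s^2-2s^3\leq t^3$. So the number of
ones is stochastically larger under $\lambda_1$. Both distributions are
invariant under permutations of the coordinates, and it follows that
$\lambda_1$ dominates $\lambda_0$. The table gives the expectation
$m_j$ of a product of $j$ distinct coordinates.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \lambda_0 & \lambda_1 & (\lambda_0+\lambda_1)/2\\ \hline
m_1 & 2s-s^2 & t & \frac12t+t^2+O(t^3)\\ \hline
m_2 & s+s^2-s^3 & t^2 & t^2-\frac13t^3+O(t^4)\\ \hline
m_3 & 3s^2-2s^3 & t^3 & \frac12t^3+\frac32t^4+O(t^5)
\end{array}
\]
For the mixture, the left-hand side of~\eqref{eq:three} exceeds the
right-hand side by
\[
m_2^2-m_1m_3-(m_3-m_1m_2)=\tfrac1{12}t^4+O(t^5)>0,
\]
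while $E_3=2m_3-3m_1m_2+m_1^3=-\frac38t^3+O(t^4)<0$.

Any two increasing functions on $\{0,1\}^3$ have non-negative
covariance under this mixture, because they do under $\lambda_0$ and
under $\lambda_1$, and their means are ordered in the same way. So the
example also shows that~\eqref{eq:three} is not a consequence of
positive association.

\appendix
\section{}

It is well known that a log-supermodular probability measure is an
increasing image of a product measure; see for example~\cite{Kahn}. In
Section~2 we used a version of this fact which respects
complementation. The standard construction provides it.

\begin{lemma}\label{odd}
Let $\nu$ be a log-supermodular probability measure on $\cP(m)$ with
$\nu(A^c)=\nu(A)$ for all $A$. Then $\nu$ is a convex combination of
images of the uniform measure under maps $\psi:\cP(m)\to\cP(m)$ such
that
\begin{itemize}
\item[(i)] $\psi(S)\subseteq\psi(T)$ whenever $S\subseteq T$;
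\item[(ii)] $\psi(S^c)=\psi(S)^c$ for all $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $A\subseteq[i]$ let $\nu_i(A)=\nu(\{S:S\cap[i]=A\})$. The four
functions theorem~\cite{AD} gives
$\nu(\cX)\nu(\cY)\leq\nu(\cX\vee\cY)\nu(\cX\wedge\cY)$ for all
$\cX,\cY\subseteq\cP(m)$, so each $\nu_i$ is log-supermodular. For
$A\subseteq[i-1]$ with $\nu_{i-1}(A)>0$, let
$\rho_i(A)=\nu_i(A)/\nu_{i-1}(A)$. This is the conditional probability
that $i$ is absent. If $A\subseteq B$ are two such sets, then
\[
\nu_i(A\cup\{i\})\,\nu_i(B)\leq\nu_i(B\cup\{i\})\,\nu_i(A),
\]
which is equivalent to $\rho_i(B)\leq\rho_i(A)$. The symmetry of $\nu$
gives $\rho_i([i-1]\setminus A)=1-\rho_i(A)$.

For $t\in(0,1)^m$, define $\phi(t)\subseteq[m]$ one element at a time
by the rule
\[
i\in\phi(t)\quad\text{if and only if}\quad
t_i>\rho_i(\phi(t)\cap[i-1]).
\]
Since $0<t_i<1$, this rule never makes a choice of conditional
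probability zero, so $\phi$ is well defined. If $t$ is uniform, then
$\phi(t)$ has distribution $\nu$. Induction on $i$, using the two
properties of $\rho_i$ above, shows that $\phi$ is increasing. It also
shows that $\phi(1-t_1,\dots,1-t_m)=\phi(t)^c$, provided that no
coordinate of $t$ is one of the finitely many numbers $\rho_i(A)$.

For $w\in(0,\frac12)^m$ and $S\subseteq[m]$, let $\psi_w(S)=\phi(t)$,
where $t_i=1-w_i$ for $i\in S$ and $t_i=w_i$ for $i\notin S$. Then
$\psi_w$ satisfies (i) for every $w$ and (ii) for almost every $w$. If
$w$ and $S$ are uniform and independent, then $t$ is uniform, so
$\psi_w(S)$ has distribution $\nu$. There are only finitely many
possibilities for the map $\psi_w$, and the lemma follows.
\end{proof}

\end{document}
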